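# Exact Points on the Complex-Temperature Phase Boundary of the Potts Model on the Triangular and Honeycomb Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We locate exactly several unphysical accumulation points of the complex-temperature zeros of the $q$-state Potts model on the triangular and honeycomb lattices. For every $q\ge5$ we prove that the two nonreal roots of the cubic equation for the critical point are accumulation points, and we express the positions of the nearby zeros in terms of the physical latent heat. For $q=4$ we prove that zeros accumulate at the double root $a=-1$ on both lattices, and we calculate the scaling function there. For $q=3$ we prove that the triangular-lattice zeros accumulate at $a=e^{\pm2\pi i/3}$, and that neither negative root lies in the paramagnetic or ferromagnetic phase.

## I. INTRODUCTION

The complex-temperature (CT) zeros [1] of the 2D Ising model accumulate on known curves. For the Potts model with $q\ge3$ the corresponding locus $\mathcal B$ is not known, although its unphysical parts strongly affect low-temperature series. Feldmann, Guttmann, Jensen, Shrock and Tsai [2], following Martin and Maillard [3], estimated $\mathcal B$ for the triangular and honeycomb lattices from long series and from zeros on finite lattices. A recurring question in Ref. [2] is whether the unphysical roots of the cubic equation for the critical point lie on $\mathcal B$. The data were consistent with this for $q=3$. For $q=4$ the zeros suggested it, but the triangular-lattice series did not confirm it. For $q=5$, where two roots are complex, only the real root was identified with a point of $\mathcal B$.

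Later studies have used strips and critical polynomials [4–6], and transfer-matrix spectra on the square lattice [7]. In particular, Jacobsen, Richard and Salas [5] conjectured that for $q=4\cos^2(\pi/p)$ the limiting curves of triangular-lattice strips contain two specific points. These are $a=e^{\pm2\pi i/3}$ for $q=3$, and they merge at $a=-1$ for $q=4$. Rigorous work has dealt with the physical transition [8–10] and with zeros in the regime of convergent contour expansions [11], which requires large $q$. Outside that regime we know of no proof that a specified unphysical point lies on $\mathcal B$ for these lattices with $q\ge3$.

Here we shall give such proofs for every $q\ge3$. Our results are (i) the asymptotic positions of all zeros near the two complex roots for $q\ge5$; (ii) the accumulation of zeros at $a=-1$ for $q=4$, with its rate and scaling function; (iii) the accumulation of zeros at $e^{\pm2\pi i/3}$ for $q=3$; and (iv) the exclusion of all three roots from the paramagnetic (PM) and ferromagnetic (FM) phases. They are stated as Theorems 1–4 in Section V. Sections III and IV contain the estimates needed for (i).

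## II. MODEL

Let $q\ge2$ be an integer. On the $L\times L$ periodic triangular lattice, with $N=L^2$ sites, the partition function is

$$Z_L(a)=\sum_{\{\sigma_n\}}\prod_{\langle nn'\rangle}a^{\delta_{\sigma_n\sigma_{n'}}},\qquad a=e^K. \tag{2.1}$$

We write $Z_L^*(a)$ for the partition function on the dual honeycomb torus. We use $x=(a-1)/\sqrt q$ and the duality map $\mathcal D(a)=(a+q-1)/(a-1)$. A point belongs to $\mathcal B_t$ if each of its neighborhoods contains a zero of $Z_L$ for infinitely many $L$. The set $\mathcal B_{hc}$ is defined in the same way from $Z_L^*$.

The equation for the triangular-lattice critical point is

$$\sqrt q\,x^3+3x^2=1,\quad\text{i.e.,}\quad a^3-3a+2-q=0. \tag{2.2}$$

With $\sqrt q=2\cosh\lambda$, its roots are

$$a_k=2\cosh2\zeta_k,\qquad \zeta_k=(\lambda+i\pi k)/3,\qquad k=0,\pm1. \tag{2.3}$$

The physical root is $a_0$. The other two are negative for $q=3$, equal to $-1$ for $q=4$, and nonreal for $q\ge5$.

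We call the straight lines of the medial lattice *tracks*. There are three families of $L$ tracks. Each track is a closed zigzag path on both the triangular and the honeycomb lattice. Each bond lies on two tracks, and two tracks from different families share exactly one bond.

For a lattice with $V$ sites on a torus, the random-cluster expansion and Euler's formula give [12]

$$q^{-V/2}Z=Y_0+Y_1+qY_2,\qquad Y_r=\sum_{A:\,r(A)=r}q^{\ell(A)/2}\prod_{e\in A}x_e. \tag{2.4}$$

Here $A$ is a set of bonds, $\ell(A)$ is the number of medial loops, and $r(A)\in\{0,1,2\}$ is the number of independent homology classes of cycles in $A$. Noncontractible loops occur exactly when $r=1$. The dual model gives $qY_0+Y_1+Y_2$, up to the factor $\prod_e x_e$.

For $q\ge5$ we take $\lambda>0$ and put

$$x(u)=\frac{\sinh u}{\sinh(\lambda-u)},\qquad a(u)=\frac{\sinh(\lambda+u)}{\sinh(\lambda-u)}, \tag{2.5}$$

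so that $a(\zeta_k)=a_k$ and duality is $u\to\lambda-u$. Define $\rho$ by

$$\ln[2\rho(u)]=\lambda-\sum_{j\ge1}\frac{e^{-2j\lambda}\cosh j(\lambda-2u)}{j\cosh j\lambda}. \tag{2.6}$$

This function is analytic, nonzero and $i\pi$-periodic for $-\lambda<\operatorname{Re}u<2\lambda$. It satisfies

$$\rho(\lambda-u)=\rho(u),\qquad \rho(u)\rho(-u)=\sinh(\lambda+u)\sinh(\lambda-u). \tag{2.7}$$

The normalized bond weight $W_u(\sigma,\sigma')$ is $\sinh(\lambda+u)/\rho(u)$ if $\sigma=\sigma'$, and $\sinh(\lambda-u)/\rho(u)$ otherwise. By (2.7), $|W_u|=1$ when $\operatorname{Re}u=0$.

We assign parameters $u_1,u_2,u_3$ to the three bond directions and set

$$G_L(u_1,u_2,u_3)=q^{-N/2}\sum_\sigma\prod_eW_{u_e},\qquad G_L^*(u_1,u_2,u_3)=q^{-N}\sum_\sigma\prod_{e^*}W_{\lambda-u_e}, \tag{2.8}$$

where the second sum is on the honeycomb lattice. Then $G_L=Y_0+Y_1+qY_2$ and $G_L^*=qY_0+Y_1+Y_2$, provided that in $Y_r$ an occupied bond now has weight $\sinh u/\rho(u)$ and an empty bond has weight $\sinh(\lambda-u)/\rho(u)$.

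## III. BOUNDS AT COMPLEX COUPLINGS, $q\ge5$

### A. Six-Vertex Transfer Matrix

We use the inversion-relation method [13], including the idea of Klümper and collaborators of classifying eigenvalues by their zeros [14]. We need error bounds that are uniform over the spectrum, so we derive them here.

Let $R(w)$ be the matrix on $\mathbb C^2\otimes\mathbb C^2$ that multiplies $\uparrow\uparrow$ and $\downarrow\downarrow$ by $\sinh(\lambda-w)/\rho(w)$. On the span of $\uparrow\downarrow$ and $\downarrow\uparrow$ it has diagonal entries $\sinh w/\rho(w)$ and off-diagonal entries $\sinh\lambda/\rho(w)$. For even $n$ and real $\chi,\theta_1,\dots,\theta_n$, put

$$\mathsf V(u)=\operatorname{tr}_0\!\left[e^{i\chi\sigma_0^z}R_{01}(u+i\theta_1)\cdots R_{0n}(u+i\theta_n)\right]. \tag{3.1}$$

These matrices commute for different $u$ [15], have period $i\pi$, and conserve the total spin $\alpha=\sum_i s_i$, where $s_i=\pm1$. Taking the adjoint of an auxiliary-space entry of $R(w)$ reverses the auxiliary spins and sends $w$ to $\lambda-\bar w$. Hence

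$$\mathsf V(u)^\dagger=\mathsf V(\lambda-\bar u). \tag{3.2}$$

There is therefore a common orthonormal eigenbasis, with analytic eigenvalues $\Lambda(u)$. Let $\nu$ be the number of zeros of $\Lambda$ in the cylinder $0<\operatorname{Re}u<\lambda$, with $\operatorname{Im}u$ taken mod $\pi$. Let $d(s)$ be the number of equal neighboring pairs in a periodic spin configuration $s$.

**Lemma 1.** *There is $c=c(\lambda)>0$ such that the following hold for large $n$, uniformly in $\chi$ and the $\theta_i$.*

*(a) In the cylinder, $|\Lambda|\le1+O(e^{-cn})$, with equality if $\nu=0$. On $\operatorname{Re}u=\lambda/2$, $|\Lambda|\le e^{-c\nu}[1+O(e^{-cn})]$.*

*(b) The eigenvalues with total spin $\alpha$ can be labeled by the configurations $s$ with that total spin, in such a way that $\nu=d(s)$.*

*Proof.* Write $b=\sinh w$ and $b_\pm=\sinh(\lambda\pm w)$. Then $\sinh^2\lambda-b^2=b_+b_-$ and $b_+-b_-=2b\cosh\lambda$. Direct multiplication, with (2.7), shows that $R_{0i}(w)R_{0'i}(w+\lambda)$ is the identity on $(\uparrow\downarrow+\downarrow\uparrow)\otimes\mathbb C^2$.

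On the quotient by this subspace, use the auxiliary basis $\uparrow\uparrow$, $\sqrt{2\cosh\lambda}\,\uparrow\downarrow$, $\downarrow\downarrow$. There the product is $-b/(b_+b_-)$ times the direct sum of two $1\times1$ blocks $b_-$ and the two blocks

$$\begin{pmatrix}-b_+&\mp\gamma\\ \pm\gamma&b\end{pmatrix},\qquad\gamma=\sinh\lambda\,\sqrt{2\cosh\lambda}. \tag{3.3}$$

If $\operatorname{Re}w=-\lambda/2$, then $b=-\bar b_+$ and $|b_+|^2+\gamma^2=|b_-|^2$, so the resulting $6\times6$ matrix is unitary. The twist fixes $\uparrow\downarrow+\downarrow\uparrow$ and is unitary on the quotient.

Thus $\mathsf V(u)\mathsf V(u+\lambda)-1$ is the partial trace over $\mathbb C^3$ of a matrix that is unitary for $\operatorname{Re}u=-\lambda/2$ and contains the scalar factor $\prod_i\sinh(u+i\theta_i)$. Its norm is at most 3 on that line and, by (3.2), also on $\operatorname{Re}u=\lambda/2$. Let $g>0$ be the Green function of the cylinder $|\operatorname{Re}u|<\lambda/2$ with pole at 0. The maximum principle gives

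$$|\Lambda(u)\Lambda(u+\lambda)-1|\le3\exp\Big[-\sum_ig(u+i\theta_i)\Big]. \tag{3.4}$$

The right side is $O(e^{-cn})$ for $|\operatorname{Re}u|\le\lambda/4$. Hence all $\nu$ zeros satisfy $\lambda/4<\operatorname{Re}u<3\lambda/4$. For real $y$, (3.2) gives $\Lambda(\lambda+iy)=\overline{\Lambda(iy)}$, so $|\Lambda|=1+O(e^{-cn})$ on both boundary circles. Part (a) now follows from the Poisson–Jensen formula, since each zero contributes a Green function that is bounded below on the middle circle.

For (b), the same reflection shows that $\nu$ is $-2$ times the winding number of $\Lambda(iy)$, $0\le y\le\pi$. Increase $\lambda$ at fixed $n$. Since $g$ increases, (3.4) prevents a zero from reaching this circle. The eigenvalues, as an unordered collection of functions on the circle, vary continuously up to $\lambda=\infty$, because every sequence of orthonormal eigenbases has a convergent subsequence. We may therefore compute the winding numbers at $\lambda=\infty$.

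There the three weights are $e^{-w},0,1$. So $\mathsf V(u)=\mathsf V(0)e^{-ud}$, where $\mathsf V(0)$ is a cyclic shift with phases and commutes with $d$. The winding numbers are $-d/2$. ∎

Exactly two configurations have $d=0$, at most $2\binom nd$ have a given $d$, and $d\ge|\alpha|$. Suppose that $L-1\le m,n\le2L$ and $\operatorname{Re}w_j=\lambda/2$. For large $L$ the lemma gives

$$\sum_{\Lambda:\,\nu>0}e^{\lambda|\alpha|}\prod_{j=1}^m|\Lambda(w_j)|\le3\left[(1+e^{\lambda-cm})^n-1\right]=O(e^{-c'L}). \tag{3.5}$$

### B. Square Lattice

The diagonal-to-diagonal Potts transfer matrix on $L$ sites is

$$\mathsf T_{\sigma\sigma'}=q^{-L/2}\prod_{j=1}^LW_{u_1}(\sigma_j,\sigma'_j)\,W_{u_2}(\sigma_{j+1},\sigma'_j). \tag{3.6}$$

**Lemma 2.** *Let $m=2\lfloor L/2\rfloor$. Then $\operatorname{tr}(\mathsf T\mathsf T^\dagger)^{m/2}\to q+1$, uniformly for $\operatorname{Re}u_1=\operatorname{Re}u_2=\lambda/2$.*

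*Proof.* The trace is $Y_0+Y_1+qY_2$ for a periodic medial grid with $n=2L$ columns and $m$ rows. A row of $\mathsf T^\dagger$ is the mirror image of a row of $\mathsf T$, with $u_i$ replaced by $\bar u_i=\lambda-u_i$. Each of these two changes exchanges the weights of the two ways of splitting a medial vertex. The weights therefore depend only on the column. In column $i$ they are $\sinh(\lambda-w)/\rho(w)$ and $\sinh w/\rho(w)$, with $w=\lambda/2+i\theta_i$ and $\theta_i$ real. A shift by one row preserves the weights and exchanges primal and dual faces, so $Y_0=Y_2$.

Now orient the loops, with a factor $e^{\pm\lambda/4}$ for each quarter turn [12]. This gives the vertex weights of $R(w)$, except that the two vertices at which a line reverses direction carry extra factors $e^{\pm(w-\lambda/2)}$. These vertices alternate along each column, so the extra factors cancel.

Let $X_{\alpha\beta}$ be the six-vertex sum with net arrow fluxes $\alpha$ and $\beta$ through a horizontal and a vertical cut. If there are $p$ noncontractible loops with orientations $\epsilon_1,\dots,\epsilon_p$, then $\gcd(\alpha,\beta)=|\sum\epsilon_j|$. Also $\sum_\epsilon\cosh(\mu\sum\epsilon_j)=(2\cosh\mu)^p$. Taking $\mu=\lambda$ and $\mu=i\pi/2$ gives the identities of Ref. [16]:

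$$Y_0+Y_1+Y_2=\sum X_{\alpha\beta}\cosh[\lambda\gcd(\alpha,\beta)],\qquad Y_0+Y_2=\sum X_{\alpha\beta}\cos\!\left[\tfrac\pi2\gcd(\alpha,\beta)\right]. \tag{3.7}$$

The number $X_{\alpha\beta}$ is a Fourier coefficient, in $\chi$, of the trace of $\mathsf V(\lambda/2)^m$ in the sector $\alpha$. For $\alpha\ne0$, (3.5) gives $e^{\lambda|\alpha|}|X_{\alpha\beta}|=O(e^{-c'L})$. For $\beta\neq0$, the column-to-column transfer matrices give the same bound for $e^{\lambda|\beta|}|X_{\alpha\beta}|$. There are $O(L^2)$ terms, so both sums in (3.7) equal $\sum X_{\alpha\beta}+o(1)$.

Finally, $\sum X_{\alpha\beta}=\operatorname{tr}\mathsf V(\lambda/2)^m$ at $\chi=0$. This tends to 2, because $\Lambda(\lambda/2)$ is real and $m$ is even. Hence $Y_0,Y_2\to1$ and $Y_1\to0$. ∎

### C. Triangular and Honeycomb Lattices

**Lemma 3.** *Suppose that $\operatorname{Re}u_i\le\lambda/2$ for each $i$, and that $\eta=\operatorname{Re}(u_1+u_2+u_3)-\lambda$ satisfies $|\eta|\le\lambda/4$. Then, uniformly and with $C=C(\lambda)$,*

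$$|G_L|,\ |G_L^*|\le[q+1+o(1)]\,e^{CN|\eta|}. \tag{3.8}$$

*Proof.* First let $\operatorname{Re}u=(\lambda/2,\lambda/2,\eta)$. We have $G_L=\operatorname{tr}(\mathsf D\mathsf T)^L$, where the diagonal matrix $\mathsf D$ contains the $u_3$ bonds of a row. Since $|W_u|=1$ on the imaginary axis, $\|\mathsf D\|\le e^{CL|\eta|}$. Hölder's inequality for Schatten norms gives

$$|G_L|\le\|\mathsf D\|^L\,\|\mathsf T\|_L^L\le\|\mathsf D\|^L\left[\operatorname{tr}(\mathsf T\mathsf T^\dagger)^{m/2}\right]^{L/m},$$

and Lemma 2 applies.

For $G_L^*$, replace $u_1,u_2$ in $\mathsf T$ by $\lambda-u_1,\lambda-u_2$. Replace $\mathsf D$ by the $L$-fold tensor power of the $q\times q$ matrix $q^{-1/2}W_{\lambda-u_3}$, followed if necessary by a cyclic shift. The $q\times q$ matrix is normal, and its eigenvalues are the two values of $W_{u_3}$. So the same bound holds.

By rotation, the bound also holds at the cyclic permutations of $(\lambda/2,\lambda/2,\eta)$. Every $\operatorname{Re}u$ in the statement is a convex combination of these three points. By the three-lines theorem, $\sup_{\operatorname{Im}u}\ln|G_L|$ and $\sup_{\operatorname{Im}u}\ln|G_L^*|$ are convex functions of $\operatorname{Re}u$. ∎

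## IV. THE PHYSICAL TRANSITION, $q\ge5$

In this section $0<u_i\le\lambda/2$ and $u_1+u_2+u_3=\lambda$. These are critical isoradial weights on both lattices. Let $\phi^0$ and $\phi^1$ be the free and wired infinite-volume random-cluster measures, whose standard properties we take from Ref. [17].

We shall use Theorem 1.2 of Duminil-Copin, Li and Manolescu [10]. It states that for $q>4$ and critical weights on a doubly periodic isoradial graph, $\phi^1$ has an infinite cluster with positive probability, while the $\phi^0$-probability that the cluster of the origin reaches distance $n$ is at most $e^{-cn}$.

**Lemma 4.** *For complex $t$,*

$$G_L\!\left(u_1+\tfrac tN,u_2+\tfrac tN,u_3+\tfrac tN\right)\to e^{m_0t}+qe^{m_1t}, \tag{4.1}$$

*and $G_L^*$ at the same arguments tends to $qe^{m_0t}+e^{m_1t}$. Here, with $e_i$ a bond in direction $i$,*

$$m_j=\sum_{i=1}^3\left[\frac{d}{du}\ln\frac{\sinh(\lambda-u)}{\rho(u)}+\phi^j(e_i\text{ occupied})\,\frac{x'(u)}{x(u)}\right]_{u=u_i},\qquad m_1>m_0. \tag{4.2}$$

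*Proof.* We first check that $N^{-1}\ln G_L(u)\to0$, which is the free-energy formula of Baxter, Temperley and Ashley [18]. Following Baxter [15], slide the tracks of each family together by star–triangle moves. This leaves $G_L$ unchanged and produces three homogeneous $L\times L$ square grids. All weights are positive, so cutting the grids apart, or changing their boundary conditions, costs a factor $e^{O(L)}$. Each grid has zero normalized free energy, since by Lemma 1 the spectral radius of $\mathsf V(w)$ is $1+O(e^{-cn})$ for $0<w<\lambda$.

Let $\mathcal A_0$ be the set of configurations whose clusters all have diameter less than $L/10$. Define $\mathcal A_1$ in the same way with dual clusters. These sets have $r=0$ and $r=2$, respectively. We estimate their weights by interpolation, as is done for large $q$ in Ref. [19].

Multiply every $x_e$ by $s\in(0,1]$, and let $\phi_s^0$ be the corresponding free measure. Fix a bond $e$. Condition the torus measure on $\mathcal A_0$ and on all clusters not contained in the ball of radius $L/3$ about $e$. What remains is the free measure on a planar graph containing the ball of radius $L/5$, conditioned to have only small clusters.

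Free measures increase with the graph and with $s$. By the exponential decay quoted above, the remaining condition therefore has probability $1-O(e^{-cL})$. The monotone coupling of the free measure with $\phi_s^0$ then shows that the law of the bonds near $e$ is within $O(e^{-cL})$ of $\phi_s^0$, uniformly in $s$. Under both laws, $e$ is occupied with probability $O(s)$.

Now integrate the bond densities against $ds/s$ from 0 to 1. The weight of $\mathcal A_0$ in the unnormalized partition function equals $e^{Nf}$, where $f$ is the infinite-volume reduced free energy, up to an error in the exponent of order

$$N\int_0^1\min(s,e^{-cL})\,\frac{ds}s\to0.$$

Thus $\mathcal A_0$ contributes $1+o(1)$ to $G_L$. The same argument on the honeycomb lattice shows that $\mathcal A_1$ contributes $1+o(1)$ to $G_L^*$, and hence $q+o(1)$ to $G_L$. By Lemma 3, all other configurations together contribute $o(1)$.

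The measure conditioned on $\mathcal A_j$ is translation invariant and converges locally to the ergodic measure $\phi^j$. Its three bond densities therefore converge in probability. Shifting each $u_i$ by $t/N$ multiplies the weight of a configuration by a bounded factor that depends only on these densities, and (4.1) follows. Finally, $m_1>m_0$ because $x'/x>0$ and because $\phi^1$ dominates $\phi^0$ and differs from it. ∎

At the isotropic point we define

$$Q=\frac{3\,[\phi^1(e\text{ occupied})-\phi^0(e\text{ occupied})]}{a_0-1}>0. \tag{4.3}$$

This is the jump of $df/da$ at $a_0$, so it is proportional to the latent heat. At this point $m_1-m_0=Q\,a'(\zeta_0)$.

## V. COMPLEX-TEMPERATURE ZEROS

### A. Triangular and Honeycomb Lattices, $q\ge5$

**Theorem 1.** *Let $q\ge5$ and $k\in\{0,\pm1\}$. For each fixed integer $j$ and all large $L$, $Z_L$ has a simple zero at*

$$a=a_k+\frac{a_0^2-4}{a_k^2-4}\cdot\frac{-\ln q+(2j+1)\pi i}{QN}+o(N^{-1}). \tag{5.1}$$

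*These are all the zeros within $O(1/N)$ of $a_k$. The same holds for $Z_L^*(\mathcal D(a))$, with $+\ln q$ in place of $-\ln q$. In particular, $a_{\pm1}\in\mathcal B_t$ and $\mathcal D(a_{\pm1})\in\mathcal B_{hc}$. Moreover,*

$$\lim_{L\to\infty}\frac1N\ln|Z_L(a_k)|=\frac12\ln q+3\ln\left|\frac{\rho(\zeta_k)}{\sinh(\lambda-\zeta_k)}\right|. \tag{5.2}$$

*Proof.* In the strip $\lambda/4<\operatorname{Re}\zeta<\lambda/2$, consider

$$H_L(\zeta,t)=G_L\!\left(\zeta+\tfrac tN,\ \zeta+\tfrac tN,\ \lambda-2\zeta+\tfrac tN\right).$$

By Lemma 3 these functions are locally bounded in $(\zeta,t)$, and by Lemma 4 they converge for real $\zeta$. Vitali's theorem gives locally uniform convergence to an analytic function $H$, with

$$H(\zeta,0)=q+1,\qquad|H(\zeta,t)|\le(q+1)e^{3C|\operatorname{Re}t|}. \tag{5.3}$$

For real $\zeta$ we have $H=e^{m_0t}+qe^{m_1t}$. With $\delta=m_1-m_0$, the first three derivatives of $\ln H$ at $t=0$ are

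$$m_0+\frac{q\delta}{q+1},\qquad\frac{q\delta^2}{(q+1)^2},\qquad-\frac{q(q-1)\delta^3}{(q+1)^3}.$$

All three are analytic in the strip. So $\delta=\delta^3/\delta^2$ is meromorphic with an analytic square, and is therefore analytic. It follows that $m_0$ and $m_1$ continue analytically, and that $H=e^{m_0t}+qe^{m_1t}$ throughout the strip.

By (5.3), this expression is bounded for imaginary $t$. That forces $m_0(\zeta)$ and $m_1(\zeta)$ to be real at every point of the strip. Being analytic, they are constant. In particular, $\delta=Q\,a'(\zeta_0)$ everywhere.

Now take $\zeta=\zeta_k$. Then $\lambda-2\zeta_k=\zeta_k-i\pi k$, and $W_{u-i\pi}=-W_u$, so the lattice is isotropic. With $u=\zeta_k+t/N$ we obtain

$$(-1)^{kN}q^{-N/2}\left[\frac{\sinh(\lambda-u)}{\rho(u)}\right]^{3N}Z_L(a(u))\to e^{m_0t}\left(1+qe^{\delta t}\right), \tag{5.4}$$

locally uniformly in $t$. Setting $t=0$ gives (5.2). Hurwitz's theorem gives the zeros, and (5.1) follows from

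$$a'(\zeta_k)=\frac{\sinh2\lambda}{\sinh^2(\lambda-\zeta_k)}=\frac{4\sinh2\lambda}{a_k^2-4}.$$

The argument for $G_L^*$ is identical. ∎

### B. Triangular and Honeycomb Lattices, $q=4$

Put $\tau=(a+1)/(a-3)=t/L$, so that $a=-1-4t/L+O(L^{-2})$, and define

$$F_L(t)=(1-\tau)^{3N}Z_L(a)/Z_L(-1). \tag{5.5}$$

**Theorem 2.** *For $q=4$, uniformly in $|t|\le1/100$,*

$$F_L(t)=\Phi(t)+O(1/L),\qquad\Phi(t)=\frac{e^{-9t^2/2}}{(1-2t)^{3/2}(1+t)^3}. \tag{5.6}$$

*On the honeycomb lattice the same holds with $\Phi(-t)$. On both lattices the number of zeros with $|t|\le200$ tends to infinity. Thus $-1\in\mathcal B_t\cap\mathcal B_{hc}$, and the nearest zero is at a distance of exact order $1/L$.*

*Proof.* We start from the known fact that $Z(-1)$ is a Gauss sum, governed by the bond sets that are both cuts and cycles [20].

Take the spins in $\mathbb F_2^2$, and let $\mathcal C$ be the space of their differences along bonds. For an $\mathbb F_2^2$-valued function $\xi$ on bonds, let $|\xi|$ be the size of its support. Then

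$$|\xi+\xi'|\equiv|\xi|+|\xi'|+\langle\xi,\xi'\rangle\pmod2,$$

where $\langle\cdot,\cdot\rangle$ is the sum of the symplectic forms on the bonds. The orthogonal complement $\mathcal C^\perp$ is the space of cycles.

On $\mathcal C\cap\mathcal C^\perp$ the parity of $|\xi|$ is additive. It is also invariant under the cyclic permutation of the three nonzero elements of $\mathbb F_2^2$. The three images of $\xi$ sum to zero, so this parity vanishes. Hence $Z_L(-1)$, which is proportional to $\sum_{\xi\in\mathcal C}(-1)^{|\xi|}$, is nonzero.

Fourier expansion of each bond weight gives

$$F_L(t)=\sum_j\tau^{|j|}E(j),\qquad E(j)=\frac{\sum_{\xi\in\mathcal C}(-1)^{|\xi|+\langle j,\xi\rangle}}{\sum_{\xi\in\mathcal C}(-1)^{|\xi|}}, \tag{5.7}$$

where $j$ runs over all $\mathbb F_2^2$-valued functions on bonds. Shifting $\xi$ shows that $E(j)=(-1)^{|y|}$ if $j=y+z$ with $y\in\mathcal C$ and $z\in\mathcal C^\perp$, and that $E(j)=0$ otherwise.

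Two parallel tracks together form both a cut and a cycle. So $E(j)\ne0$ requires $j$ to have the same sum along parallel tracks. If $|j|<L$, some track of each family is missed, and all these sums vanish. For $|t|\le1/100$, the terms with $|j|\ge L$ total at most

$$\sum_{m\ge L}\frac{(9L|t|)^m}{m!}\le\sum_{m\ge L}(9e|t|)^m,$$

which is exponentially small. We may therefore sum over just those $j$ whose track sums all vanish. Regard tracks as vertices and bonds as edges. These $j$ are then the $\mathbb F_2^2$-flows on the complete tripartite graph $K_{L,L,L}$.

To evaluate $E$, let $\Gamma$ be a cycle of $K_{L,L,L}$. Follow its tracks, changing track at each bond of $\Gamma$. The resulting closed medial curve determines a closed walk $\Gamma_t$ on the triangular lattice and a closed walk $\Gamma_h$ on the honeycomb lattice. A bond passed without turning enters both walks, and a bond at a turn enters exactly one. Thus $\Gamma=\Gamma_t+\Gamma_h$ mod 2.

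The tracks of $\Gamma$ belong to at least two families, so they generate the mod 2 homology of the torus. By adding some of them to both walks, we can make both walks null-homologous. Then $\Gamma_h$ is a cut of the triangular lattice, and $\Gamma_t$ is a cut of the honeycomb lattice. The size of $\Gamma_h$ is even, since the honeycomb lattice is bipartite. Consequently, a constant nonzero flow on $\Gamma$ has $E=1$ on the triangular lattice and $E=(-1)^{|\Gamma|}$ on the honeycomb lattice.

Decomposing into cycles, every flow can be written as $j=y+z$ with $y$ supported on the tracks that $j$ uses. If two flows $j'$ and $j''$ use disjoint sets of tracks, then $\langle y',y''\rangle=\langle j',y''\rangle=0$. So $E$ is multiplicative over connected components.

A connected flow with $n$ vertices and $m$ edges has $m\ge n$, with equality only for a cycle. The total absolute weight of such flows is at most

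$$\binom{3L}n\binom{n(n-1)/2}m3^m\left(\frac{|t|}L\right)^m\le(34|t|)^m\left(\frac n{3L}\right)^{m-n}. \tag{5.8}$$

Hence connected flows have total absolute weight $O(1)$, and those that are not cycles have weight $O(1/L)$. By symmetry, those through a given vertex also have weight $O(1/L)$, so intersecting pairs have weight $O(1/L)$. Up to $O(1/L)$, therefore, $F_L$ is the exponential of the sum over cycles.

There are $[2^m+2(-1)^m]L^m/(2m)$ cycles of length $m$, with relative error $O(m^2/L)$. Each carries three nonzero flows. Thus, on the triangular lattice,

$$\ln F_L(t)=\sum_{m\ge3}\left[\tfrac32\,2^m+3(-1)^m\right]\frac{t^m}m+O(1/L), \tag{5.9}$$

which is (5.6). On the honeycomb lattice $t$ is replaced by $-t$.

It remains to count zeros. Suppose that along a subsequence $F_L$ has a bounded number $n$ of zeros $t_1,\dots,t_n$ in $|t|\le200$. By (5.6), $|t_i|>1/100$. Write $F_L=e^h\prod_i(1-t/t_i)$ with $h(0)=0$.

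By (5.7), $|F_L|\le e^{9L|t|}$. Choosing a circle of radius between 100 and 200 that stays away from the $t_i$, we get $\operatorname{Re}h\le C'L$ on $|t|\le100$. By Carathéodory's inequality, the $m$th Taylor coefficient of $h$ is $O(100^{-m}L)$. Comparing with (5.9) by Cauchy's estimate gives

$$\sum_it_i^{-m}+\tfrac32\,2^m+3(-1)^m=O\!\left(m\,100^{-m}L+m\,100^m/L\right). \tag{5.10}$$

Take $M=\lfloor\log_{100}L\rfloor$ and $M<m\le M+n+2$. The right side is then $O(M)$.

Turán's second main theorem [21] states that if $1=|z_1|\ge\dots\ge|z_p|$, then

$$\max_{M<m\le M+p}\Big|\sum_ib_iz_i^m\Big|\ge2\left[\frac p{8e(M+p)}\right]^p\min_l|b_1+\dots+b_l|.$$

In (5.10) all coefficients are at least 1, and the largest base has modulus at least 2. For one of our values of $m$, the left side is therefore at least a constant times $2^MM^{-n-2}$. This is a contradiction. ∎

### C. Triangular Lattice, $q=3$

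**Theorem 3.** *For $q=3$ and $L=5^p$, $Z_L$ has zeros within $O(L^{-1/2})$ of $e^{\pm2\pi i/3}$. Thus both points lie on $\mathcal B_t$.*

*Proof.* Let $\omega=e^{2\pi i/3}$, take the spins in $\mathbb F_3$, and let $\mathcal C$ be the space of their differences $\xi$ along oriented bonds. At $a=\omega$ the weight of a configuration is proportional to $\omega^{-\xi\cdot\xi}$.

We first show that $\mathcal C\cap\mathcal C^\perp=0$. This is equivalent to the lattice Laplacian over $\mathbb F_3$ having only constants in its kernel. Since $3\nmid L$, the Laplacian is diagonalizable over the algebraic closure. Its eigenvalues are

$$-(1+\alpha+\beta)(1+\alpha^{-1}+\beta^{-1}),\qquad\alpha^L=\beta^L=1.$$

Because 3 is a primitive root mod $5^p$, a primitive $L$th root of unity has minimal polynomial $\sum_{i=0}^4X^{iL/5}$. The number of terms in any multiple of this polynomial of degree less than $L$ is divisible by 5. So an eigenvalue vanishes only for $\alpha=\beta=1$, as required.

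It follows that $Z_L(\omega)\ne0$ and that there is an orthogonal projection $P$ onto $\mathcal C$. Completing the square gives $\langle\omega^{j\cdot\xi}\rangle=\omega^{j\cdot Pj}$. The indicator of equal spins on a bond $e$ is $\frac13(1+\omega^{\xi_e}+\omega^{-\xi_e})$. The covariance of two such indicators is therefore $-\frac23\omega^{P_{ee}+P_{ff}}$ if $P_{ef}\ne0$, and zero otherwise. By symmetry $P_{ee}$ does not depend on $e$, so these terms cannot cancel:

$$\left|(a\,\partial_a)^2\ln Z_L\right|_{a=\omega}=\tfrac23\,\#\{(e,f):P_{ef}\ne0\}. \tag{5.11}$$

Fix $e$ and take the rows parallel to it. We have $Pe=\nabla\psi$, where the Laplacian of $\psi$ is a nonzero dipole in the row containing $e$. Suppose that $\nabla\psi$ vanished on all bonds between two consecutive rows. After subtracting a constant, $\psi$ would vanish on both rows.

If $\psi$ vanishes on two consecutive rows and the second has no source, Laplace's equation makes $\psi$ alternate in sign along the next row. Since $L$ is odd, $\psi$ vanishes there too. Propagating in both directions up to the row of $e$ gives $\psi=0$, a contradiction. So $P_{ef}\ne0$ for at least $L$ bonds $f$, and (5.11) is at least $2NL$.

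On the other hand, $Z_L$ has $3N$ zeros. If the nearest is at distance $d$ from $\omega$, then (5.11) is at most $3N(d^{-1}+d^{-2})$. Hence $d=O(L^{-1/2})$. Complex conjugation gives the second point. ∎

### D. The Roots and the PM and FM Phases

The high- and low-temperature cluster expansions show that $\mathcal B_t\cup\mathcal D(\mathcal B_{hc})$ is bounded and avoids $a=1$. We define the CT PM and FM phases as the components of its complement that contain $a=1$ and large $|a|$, respectively.

**Theorem 4.** *For every $q\ge2$, no root of (2.2) lies in the CT PM or FM phase.*

*Proof.* In the notation of (2.4), put $S=Y_0+Y_1+qY_2$ and $S^*=qY_0+Y_1+Y_2$. These polynomials in $x$ are proportional to $Z_L(a)$ and $x^{3N}Z_L^*(\mathcal D(a))$.

At a root of (2.2) we have $Y_0=Y_2$. This is the known vanishing of the critical polynomial on the self-dual manifold [22]. To see it, sum over the three bonds of each up-pointing triangle. The five pairings of its six medial legs receive weights $1,x,x,x$ and $3x^2+\sqrt q\,x^3=1$. Inversion through the center of such a triangle preserves these weights and exchanges sites with down-pointing triangles. It therefore exchanges $Y_0$ and $Y_2$. Thus $S=S^*$ at each root.

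On a short real interval $I=[1,1+\epsilon]$, domination by subcritical percolation gives $qS/S^*=1+O(e^{-cL})$. Suppose that a root lies in the PM phase. Join it to $I$ inside a simply connected domain whose closure is compact in that phase. For large $L$, neither polynomial vanishes in this domain.

There $\ln|S|$ and $\ln|S^*|$ are bounded above by a constant times $N$, and they are nonnegative on $I$. The Harnack and Carathéodory inequalities then give $\ln(qS/S^*)=O(N)$ on compact subsets. This logarithm is $O(e^{-cL})$ on $I$, so by the two-constants theorem it tends to zero at the root. That contradicts $S=S^*$.

For the FM phase, use an interval of large real $a$, on which $S/(qS^*)=1+O(e^{-cL})$ by duality. ∎

## VI. COMPARISON WITH SERIES AND FINITE-LATTICE RESULTS

For $q=3$, the series of Ref. [2] placed the leftmost singularity on the triangular lattice at $a=-1.47(11)$. Theorem 4 shows that the FM phase, followed along the negative axis from $-\infty$, ends at or before $-2\cos(2\pi/9)=-1.532089\ldots$. Matveev and Shrock [23] inferred a related separation for the unphysical self-dual point of the square lattice from series and zeros. We have not proved that the two negative roots for $q=3$ are themselves accumulation points.

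For $q=4$, Theorem 2 establishes that $a=-1$ lies on $\mathcal B$ for both lattices, which the data of Ref. [2] could only suggest. Together with Theorem 3, it also gives 2D counterparts of the points conjectured for strips in Ref. [5]. It does not decide whether $a=-1$ is the leftmost real point of $\mathcal B_t$.

For $q=5$ the new points are $a_{\pm1}=-1.0519\ldots\pm0.5652\ldots i$. Since $|a_{\pm1}^2-4|=a_0^2-1$, equation (5.1) shows that the zeros near them are denser than those at the physical transition by the exact factor

$$\frac{a_0^2-1}{a_0^2-4}. \tag{6.1}$$

This factor is about 8.04 for $q=5$ and tends to 1 as $q\to\infty$.

## VII. CONCLUSIONS

We have proved that, for every $q\ge4$, all roots of the cubic criticality equation are accumulation points of zeros on both the triangular and the honeycomb lattice, apart from the physical root for $q=4$, which we have not treated. For $q\ge5$ the zeros near the two complex roots reproduce those at the physical first-order transition, with a known rotation and change of scale. For $q=4$ the complex roots merge at $a=-1$, where the zeros approach at the slower rate $1/L$. For $q=3$ we have obtained two exact points of $\mathcal B_t$ and a restriction on the extent of the PM and FM phases.

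These results are for periodic boundary conditions and describe the zeros in shrinking neighborhoods of the stated points. The shape of $\mathcal B$ between these points, the limiting free energy around them, and the arc endpoints estimated in Ref. [2] remain to be determined exactly.
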